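# Separability of pure *n*-qubit states: how many equalities?

Claude

*Autonomous unpublished manuscript*

ABSTRACT. Let $\psi$ be a pure state of $n$ qubits, with $N=2^n$ amplitudes. This paper asks how many polynomial equalities among the amplitudes are needed, with no case analysis on which of them vanish, to characterize (i) full separability, and (ii) $p$-$q$ separability when neither $p$ nor the ordering of the qubits is given. The answer to (ii) is exactly $N-n-1$. For $n\ge 3$, this is fewer than the $N-3$ equalities required by a single given cut. For (i), the known upper bound $N-1$ is lowered to $N-2$, which is within one of the optimum. The number is also determined within one for $k$-separability and related notions. These results hold for subsystems of any finite dimensions. Finally, $N-n-1$ adaptively chosen equalities between products of two amplitudes are shown to reveal the complete factorization of an $n$-qubit state.

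## 1. INTRODUCTION

Entanglement of two qubits in a pure state is decided by the single equality $\alpha_0\alpha_3=\alpha_1\alpha_2$. Jorrand and Mhalla [1] extended this test to $n$ qubits in two directions. They characterized full separability by $N-n-1$ equalities between products of two amplitudes (see also [2]), and separability into the first $p$ and the last $q$ qubits by $(2^p-1)(2^q-1)$ such equalities. (In Theorem 3 of [1], the index $r$ should also take the values below $r_0$, as $|01\rangle+|10\rangle$ shows.)

These characterizations have two limitations. The equalities to be checked depend on where the zero amplitudes are. Moreover, the cut must be known in advance: searching for it is the first question left open in [1]. This paper removes both limitations.

Nothing is gained by restricting to qubits, so let $\mathcal H=\mathbb C^{d_1}\otimes\dots\otimes\mathbb C^{d_n}$ be the space of $n\ge2$ *parties*, with $d_i\geq 2$ and $N=d_1\cdots d_n$. States are not normalized. For a partition $\pi$ of the parties, $X_\pi\subset\mathcal H$ is the set of tensor products of one vector for each block of $\pi$, zero included. It is a closed cone, where "closed" always refers to the Zariski topology.

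Every $\psi\neq0$ has a finest factorization $\pi(\psi)$: it lies in $X_\pi$ iff $\pi(\psi)$ refines $\pi$. This follows from unique factorization of the multilinear form whose coefficients are the amplitudes.

DEFINITION 1. *Separability class.* For $1\le w\le n-1$, a *class of width $w$* is a set $Z=\bigcup_{\pi\in\mathcal D}X_\pi$, where $\mathcal D$ is a family of partitions such that:

- no block contains more than $w$ parties;
- every set of $w$ parties is a block of some $\pi\in\mathcal D$.

One may, and does, take $\mathcal D$ closed under refinement.

DEFINITION 2. *Number of equalities.* $e(Z)$ is the least number of polynomials in the amplitudes whose set of common zeros in $\mathcal H$ is $Z$. As in [1], complex conjugation is not allowed.

In commutative algebra, $e(Z)$ is called the arithmetical rank. Bruns and Schwänzl [3] proved that it equals $N-3$ for two parties, that is, for one given cut. Varbaro [4] studied other Segre products of two varieties, and his lower bound gives $e\ge N-3$ for full separability. Recent exact computations concern nullcones of the classical groups [5][6]. The ideals of several separability classes are described in [7]. For general $n$, however, the only upper bound on $e(Z)$ that seems to have been available is $N-1$, which holds for every nonempty projective algebraic set by Eisenbud and Evans [8].

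The results proved below are as follows.

| Property of $\psi$ | Width | Number of equalities |
|---|---|---|
| $p$-$q$ separable for some $p$ and some ordering | $n-1$ | **exactly $N-n-1$** |
| $p$-$q$ separable for given $p\le q$ and some ordering | $q$ | $N-q-2$ or $N-q-1$ |
| product of at least $k\ge2$ factors | $n-k+1$ | $N-n+k-3$ or $N-n+k-2$ |
| fully separable | $1$ | $N-3$ or $N-2$ |

The first line is the main result. By negation, it gives the least number of polynomials that detect all genuinely multipartite entangled pure states. Its case $n=2$ is the rank one case of [3].

The upper bounds are obtained by cutting $\mathcal H$ down one dimension at a time, while keeping enough symmetry to forbid small leftover components. The summation used at each step is in the spirit of Schmitt and Vogel [9]. The lower bounds follow the topological method of [3][4], with a stratification by factorization type like the one Chen [10] uses for polynomials.

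Part 2 treats full separability, together with classes of arbitrary width. Part 3 proves the main result, and part 4 considers equalities chosen adaptively.

## 2. FULL SEPARABILITY

### 2.1. SIMPLE CASE: PAIR PRODUCTS ONLY

A fixed list of equalities of the form used in [1] has to be long. Here the parties are qubits, and amplitudes are indexed by the vertices of the cube $\{0,1\}^n$. The lower bound is a matching argument of the kind used for toric varieties in [11].

PROPOSITION 1. The shortest list of equalities $\alpha_a\alpha_b=\alpha_c\alpha_d$ which characterizes full separability of all $n$-qubit states has length $N(N-n-1)/4$.

PROOF. Such an equality holds for all product states iff $a+b=c+d$ as integer vectors. In particular, it is then trivial if one side is a square.

Case $\ge$: there are $N(N-n-1)/2$ pairs $\{a,b\}$ at Hamming distance at least 2. For each of them, $|a\rangle+|b\rangle$ is entangled, and it can only violate an equality containing $\alpha_a\alpha_b$. Each equality contains two products.

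Case $\le$: each such pair is antipodal in exactly one face of the cube, of dimension $k\ge2$. Group the $2^{k-1}$ antipodal pairs of each such face two by two, and equate their products. Product states satisfy these equalities.

If $\psi$ is entangled, take a face of least dimension $k$ on which the restriction of $\psi$ is not a product. If $k=2$, the equality of this face fails. If $k\geq3$, write the restriction as $|0\rangle\otimes u+|1\rangle\otimes v$. Then $u$ and $v$ are linearly independent products, so their factors are independent at some qubit $j$.

At any other qubit $l$, their factors must have disjoint supports, since otherwise fixing the value of $l$ would give a smaller entangled face. They are thus independent at $l$, and exchanging $j$ and $l$ gives disjoint supports at $j$ too. The restriction is therefore supported on one antipodal pair, and the equality containing this pair fails. □

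### 2.2. GENERAL CASE

From now on, arbitrary polynomials and dimensions are allowed. The zero set of $f$ is written $V(f)$.

Let $B$ be the group of operators $b_1\otimes\dots\otimes b_n$ with each $b_i$ invertible and upper triangular. It is connected and solvable, and it contains the scalars. The irreducible components of a closed $B$-stable set are therefore $B$-stable cones. By the Lie-Kolchin theorem [12], every non-zero finite dimensional algebraic representation of $B$ contains a common eigenvector.

DEFINITION 3. *Excited party.* Party $i$ is *excited* in $\psi$ if $\psi$ is not of the form $|0\rangle_i\otimes\varphi$.

LEMMA 1. If $\psi\neq0$ has $m$ excited parties, then $\dim\overline{B\psi}\ge m+1$.

PROOF. By induction on $m$.

Base case: $\overline{B\psi}$ contains the line $\mathbb C\psi$.

Induction step: let $i$ be excited, and let $\psi'$ be obtained by applying $|0\rangle\langle a|$ to party $i$. This operator is upper triangular, so $\psi'\in\overline{B\psi}$. For generic $\langle a|$, $\psi'$ is non-zero and the other $m-1$ excited parties remain excited: each of these conditions says that a non-zero linear map does not vanish at $\langle a|$.

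Party $i$ is not excited in any element of $\overline{B\psi'}$. This set is thus a proper closed subset of the irreducible set $\overline{B\psi}$. By the induction hypothesis, its dimension is at least $m$. □

The next lemma shows that one equality can cut all components of a set independently.

LEMMA 2. Let $Z\subset Y$ be nonempty closed cones, let $A_1,\dots,A_s$ be the components of $Y$ not contained in $Z$, and let $K_j=Z\cup\bigcup_{l\ne j}A_l$. For each $j$, let $g_j$ be a homogeneous polynomial which vanishes on $A_j\cap K_j$ but not on all of $A_j$. Then, for some homogeneous polynomial $f$:

$$Y\cap V(f)=Z\cup\bigcup_j\bigl(A_j\cap V(g_j)\bigr).$$

PROOF. Each $g_j$ has positive degree, since it vanishes at $0$. By the Nullstellensatz, for all large $m_j$ there is a homogeneous decomposition $g_j^{m_j}=a_j+h_j$, with $a_j$ vanishing on $A_j$ and $h_j$ vanishing on $K_j$. Choose the $m_j$ so that all these degrees agree, and let $f=\sum_jh_j$. Then $f=0$ on $Z$, and $f=g_j^{m_j}$ on $A_j$. □

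The lower bound needs some topology. Cohomology has rational coefficients. For projective algebraic sets $A'\subset A$, the relative cohomology $H^*(A,A')$ is the compactly supported cohomology of $A\setminus A'$.

Let $\sigma$ be the map which squares every amplitude. It acts on the projective space $\mathbb P\mathcal H$, and it multiplies $H^{2j}(\mathbb P\mathcal H)$ by $2^j$. It commutes with tensor products, so it maps each $\mathbb PX_\pi$ into itself. When $\sigma$ acts on a graded space $E$, write $E_\lambda$ for the generalized eigenspace of the eigenvalue $\lambda$, and $\chi(E_\lambda)$ for its Euler characteristic. Passing to $E_\lambda$ preserves exact sequences.

LEMMA 3. Let $Z$ be a class of width $w$, and let $E=H^*(\mathbb P\mathcal H,\mathbb PZ)$. Then:

(a) every eigenvalue of $\sigma$ on $E$ is $2^j$ for some integer $j\ge1$;

(b) $E_2$ vanishes in degrees above $w+2$;

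(c) $\chi(E_2)=(-1)^w\binom{n-1}{w}$.

PROOF. By induction on $n$. For $n=2$, the argument uses no hypothesis.

For a set $c$ of parties, let $\mathbb P_c$ be its projective state space. Let $\partial_c\subset\mathbb P_c$ consist of the states which factorize across some cut of $c$, and let $E^c=H^*(\mathbb P_c,\partial_c)$. There are two cases.

- If $|c|=1$, then $\partial_c$ is empty. The spaces $E^c_1$ and $E^c_2$ are lines, in degrees 0 and 2 respectively, and the other eigenvalues are higher powers of 2.
- If $2\le|c|=s<n$, then $\partial_c$ comes from a class of width $s-1$. By the induction hypothesis, $E^c$ satisfies (a), $E^c_2$ vanishes above degree $s+1$, and $\chi(E^c_2)=(-1)^{s-1}$.

Let $Z_r$ be the union of the $\mathbb PX_\pi$ such that $\pi\in\mathcal D$ has at least $r$ blocks. Since finest factorizations are unique, $Z_r\setminus Z_{r+1}$ is the disjoint union of the relatively closed sets $\prod_{c\in\pi}(\mathbb P_c\setminus\partial_c)$, over the $\pi\in\mathcal D$ with exactly $r$ blocks. Restriction to the $\mathbb PX_\pi$ and the Künneth formula give an isomorphism which commutes with $\sigma$:

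$$H^*(Z_r,Z_{r+1})\cong\bigoplus_{\pi\in\mathcal D,\ |\pi|=r}\ \bigotimes_{c\in\pi}E^c. \tag{1}$$

If $\pi$ has $t$ blocks of size at least 2, the eigenvalues on its summand are $2^j$ with $j\ge t$. The exact sequences of the pairs $(Z_r,Z_{r+1})$ and $(\mathbb P\mathcal H,\mathbb PZ)$ then show that all eigenvalues on $E$ are $2^j$ with $j\geq 0$.

The eigenvalue 1 occurs in (1) only once, in degree 0, for the partition into singletons. Thus $H^*(\mathbb PZ)_1$ consists of the constants, and $H^*(\mathbb P\mathcal H)_1\to H^*(\mathbb PZ)_1$ is an isomorphism. Hence $E_1=0$, which proves (a).

The eigenvalue 2 occurs in (1) for two kinds of partitions. The partition into singletons contributes a space of dimension $n$ in degree 2. A partition with exactly one larger block $c$ contributes $E^c_2$. By Definition 1, these blocks $c$ are all the sets with $2\le|c|\le w$. Therefore $H^*(\mathbb PZ)_2$ vanishes above degree $w+1$, and

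$$\chi\bigl(H^*(\mathbb PZ)_2\bigr)=\sum_{s=1}^w(-1)^{s-1}\binom ns.$$

Since $H^*(\mathbb P\mathcal H)_2$ is a line in degree 2, the exact sequence of $(\mathbb P\mathcal H,\mathbb PZ)$ gives (b), and

$$\chi(E_2)=\sum_{s=0}^w(-1)^s\binom ns=(-1)^w\binom{n-1}w.\qquad\square$$

THEOREM 1. Let $Z$ be a class of width $w$. Then:

$$N-w-2\ \le\ e(Z)\ \le\ N-w-1,$$

and the upper bound holds with homogeneous polynomials. In particular, $N-2$ homogeneous equalities characterize full separability.

PROOF. Upper bound: start with $Y_0=\mathcal H$. The proof constructs closed $B$-stable sets $Y_t\supset Z$, defined by $t$ homogeneous polynomials, whose components not contained in $Z$ have dimension at most $N-t$.

If $Y_t=Z$, add the polynomial 0. Otherwise, take $A_j$ and $K_j$ as in Lemma 2, with $Y=Y_t$. Both are $B$-stable, and $A_j\not\subset K_j$. So, for some $d$, the restrictions to $A_j$ of the forms of degree $d$ vanishing on $K_j$ make up a non-zero representation of $B$. Let $g_j$ be such a form whose restriction is a common eigenvector. Then $A_j\cap V(g_j)$ is $B$-stable, and its dimension is smaller than that of $A_j$. Lemma 2 provides $Y_{t+1}$.

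Now let $t=N-w-1$, and suppose that $\psi\in Y_t\setminus Z$. A state with at most $w$ excited parties lies in $Z$, so $\psi$ has at least $w+1$. By Lemma 1, a component of $Y_t$ containing $\psi$ has dimension at least $w+2$. This exceeds $N-t$, a contradiction. Hence $Y_t=Z$.

Lower bound: let $\Omega=\mathbb P\mathcal H\setminus\mathbb PZ$, a complex manifold of dimension $N-1$. By Lemma 3, its compactly supported cohomology is non-zero in some degree at most $w+2$. By Poincaré duality, the largest $j$ with $H^j(\Omega)\ne0$ satisfies $j\ge2N-w-4$.

The set $U=\mathcal H\setminus Z$ is a $\mathbb C^*$-bundle over $\Omega$. The Gysin sequence

$$H^{j+1}(U)\to H^j(\Omega)\to H^{j+2}(\Omega)=0$$

shows that $H^{j+1}(U)\ne0$.

If $f_1,\dots,f_e$ define $Z$, the sets $\{f_i\ne0\}$ cover $U$. These sets and their intersections are smooth affine varieties of dimension $N$, so they have no cohomology above degree $N$ [13]. By Mayer-Vietoris, $U$ has none above degree $N+e-1$. Thus $2N-w-3\le N+e-1$, that is, $e\geq N-w-2$. □

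For three qubits, the lower value is attained. Let $M_{i,0}$ and $M_{i,1}$ be the $2\times2$ matrices of amplitudes obtained by fixing the value of qubit $i$, and let

$$D_i(x,y)=\det(xM_{i,0}+yM_{i,1}).$$

In a linear space of singular $2\times2$ matrices, the non-zero members share their kernel or their image. So $D_3\equiv0$, which amounts to three equalities, holds iff qubit 1 or qubit 2 factors out. Add the two equalities

$$D_1(1,0)+D_2(1,0)=0,\qquad D_1(0,1)+D_2(0,1)=0.$$

If $\psi=(a|0\rangle+b|1\rangle)\otimes\varphi\neq0$, then $D_2\equiv0$ and $D_1=(ax+by)^2\det\varphi$, so these two hold iff $\det\varphi=0$. The case of qubit 2 is symmetric. Hence $5=N-3$ equalities characterize full separability of three qubits.

## 3. *p-q* SEPARABILITY ACROSS AN UNKNOWN CUT

The states which factorize across at least one cut form a class of width $n-1$. Theorem 1 leaves two values for it, $N-n-1$ and $N-n$. The last equality will be saved by making the sets $Y_t$ stable under one more operation, which is not linear.

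View $\psi$ as a $d_1\times(N/d_1)$ matrix, with rows indexed by party 1. Let $C(\psi)$ and $R(\psi)$ be its column and row spaces. As $M$ runs over all $(N/d_1)\times d_1$ matrices, $\psi M\psi$ runs over $C(\psi)\otimes R(\psi)$. This is seen by writing $\psi$ as the product of an injective and a surjective matrix. The space $C(\psi)\otimes R(\psi)$ contains $\psi$.

DEFINITION 4. *Saturation.* A set $Y\subset\mathcal H$ is *saturated* if $\psi M\psi\in Y$ for all $\psi\in Y$ and all $M$.

Unions of saturated sets are saturated. Every $X_\pi$ is saturated, because $\psi M\psi$ results from applying the operator $\psi M$ to party 1 alone. Hence every separability class is saturated.

LEMMA 4. Every irreducible component $A$ of a closed saturated set $Y$ is saturated.

PROOF. The closure of $\{\psi M\psi:\psi\in A,\ M\text{ arbitrary}\}$ is irreducible, contains $A$, and lies in $Y$. It therefore equals $A$. □

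LEMMA 5. Let $A$ and $K$ be nonempty, closed, $B$-stable and saturated, with $A$ irreducible and $A\not\subset K$. Then there is a homogeneous polynomial $g$, vanishing on $A\cap K$ but not on all of $A$, such that $A\cap V(g)$ is $B$-stable and saturated.

PROOF. Let $r\geq1$ be the largest rank of a matrix in $A$, and let $\Lambda(\psi)$ be the vector of all $r\times r$ minors of $\psi$. It is zero if $\psi$ has rank less than $r$. If $\psi$ has rank $r$, it represents the pair $(C(\psi),R(\psi))$ in the Plücker-Segre embedding of the product of two Grassmannians of $r$-dimensional subspaces.

In this product, the set $\Gamma=\{(C,R):C\otimes R\subset K\}$ is closed. Since $K$ is saturated, a matrix of rank $r$ lies in $K$ iff its pair lies in $\Gamma$. Matrices of rank $r$ are dense in $A$, so one of them, $\psi_0$, lies outside $K$. Choose a form $G_0$ of degree $d\ge1$ which vanishes on $\Gamma$ but not at $\Lambda(\psi_0)$. Then $G_0\circ\Lambda$ vanishes on $A\cap K$, but not on all of $A$.

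Consider the functions on $A$ of the form $G\circ\Lambda$, with $G$ homogeneous of degree $d$, which vanish on $A\cap K$. They form a non-zero space of finite dimension. The group $B$ acts on $\psi$ by left and right matrix multiplications, hence linearly on $\Lambda(\psi)$, so it preserves this space. Let $g=G\circ\Lambda$ be a common eigenvector. Then $A\cap V(g)$ is $B$-stable.

Finally, let $\psi\in A\cap V(g)$. The matrix $\psi M\psi$ lies in $A$. Either its rank is less than $r$, or it has the same row and column spaces as $\psi$. In both cases $\Lambda(\psi M\psi)$ is a multiple of $\Lambda(\psi)$, so $g(\psi M\psi)=0$. □

Saturation improves the bound of Lemma 1 by one.

LEMMA 6. Let $A$ be irreducible, closed, $B$-stable and saturated. If $A$ contains a state $\psi$ from which no single party factors out, then $\dim A\ge n+2$.

PROOF. All parties are excited in $\psi$, and its rank is at least 2. So $C(\psi)$ contains a vector $u$ which is not a multiple of $|0\rangle$. In a generic combination $\varphi$ of the rows of $\psi$, the parties $2,\dots,n$ are all excited.

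The state $u\otimes\varphi$ lies in $A$ by saturation, and it has $n$ excited parties. By Lemma 1, $\overline{B(u\otimes\varphi)}$ has dimension at least $n+1$. It consists of matrices of rank at most 1, so it does not contain $\psi$. It is thus a proper closed subset of the irreducible set $A$. □

THEOREM 2. Let $Z$ be a class of width $n-1$, for instance the set of states which are $p$-$q$ separable for some $p$ and some ordering of the parties. Then:

$$e(Z)=N-n-1,$$

and this number is attained with homogeneous polynomials.

PROOF. Case $\ge$: this is Theorem 1 with $w=n-1$.

Case $\le$: construct the sets $Y_t$ as in Theorem 1, now requiring that they also be saturated. This holds for $Y_0=\mathcal H$. If it holds for $Y_t$, then $A_j$ and $K_j$ are saturated by Lemma 4. Take $g_j$ from Lemma 5. The set $Y_{t+1}$ given by Lemma 2 is then $B$-stable and saturated, and its components not contained in $Z$ have dimension at most $N-t-1$.

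Let $t=N-n-1$, and suppose that $\psi\in Y_t\setminus Z$. Since $Z$ has width $n-1$, no single party factors out of $\psi$. By Lemmas 4 and 6, a component of $Y_t$ containing $\psi$ has dimension at least $n+2$. This exceeds $N-t$, a contradiction. Hence $Y_t=Z$. □

For three qubits, an optimal list of $N-n-1=4$ equalities can be written down. With the notation of part 2, $\psi$ factorizes across some cut iff $D_2D_3\equiv0$. The forms $D_2$ and $D_3$ have the same discriminant $\Delta$, Cayley's hyperdeterminant. If $\Delta=0$, their product is a square $(ax^2+bxy+cy^2)^2$, whose coefficients of $x^4$, $x^2y^2$ and $y^4$ are $a^2$, $b^2+2ac$ and $c^2$. So it is necessary and sufficient that $\Delta$ and these three coefficients of $D_2D_3$ vanish.

## 4. A NOTE ON COMPLEXITY

Theorems 1 and 2 count equalities, but they do not bound their degrees. For computing, it is better to let each equality depend on the outcomes of earlier ones. Polynomial time algorithms for finding $\pi(\psi)$ are known, for instance [14]. The next theorem shows that this costs no more comparisons than [1] spends on full separability alone.

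THEOREM 3. Given an $n$-qubit state $\psi$ and the position of one non-zero amplitude, $\pi(\psi)$ can be found with at most $N-n-1$ comparisons of pair products, and $O(N)$ operations on amplitudes and $n$-bit words. No procedure based on testing polynomial equalities uses fewer tests in the worst case.

PROOF. Index amplitudes by sets $S$ of qubits. After flipping some qubits, which does not change $\pi(\psi)$, assume that $\alpha_\emptyset\ne0$. Start with the partition $\pi$ into singletons. Visit the $N-n-1$ sets with $|S|\ge2$ in increasing binary order, and for each do the following.

- Let $b$ be the block of $\pi$ containing the largest element of $S$. If $S\subset b$, do nothing.
- Otherwise, test whether $\alpha_S\alpha_\emptyset=\alpha_{S\cap b}\,\alpha_{S\setminus b}$. If not, merge all the blocks which meet $S$.

There are at most $n-1$ mergers, so the running time is as stated when blocks are stored as bit masks.

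Correctness relies on the logarithm of a state, introduced in [15]. With commuting variables such that $x_i^2=0$, and $x^S=\prod_{i\in S}x_i$, write

$$\sum_S\frac{\alpha_S}{\alpha_\emptyset}\,x^S=\exp\Bigl(\sum_{T\ne\emptyset}c_T\,x^T\Bigr).$$

Since logarithms turn products into sums, $\pi(\psi)$ is the finest partition in which every $T$ with $c_T\ne0$ lies inside a block. The claim is that $\pi$ always has this same description, with $T$ restricted to the sets already visited.

Visiting $S\subset b$ clearly preserves the claim. Suppose that $S\not\subset b$. The ratio $\alpha_S/\alpha_\emptyset$ is the sum, over all set partitions of $S$, of the product of the $c_T$ of the parts. A proper subset $T$ of $S$ is a singleton or has been visited. So if $c_T\neq0$, it lies inside $b$ or outside $b$. Therefore

$$\frac{\alpha_S}{\alpha_\emptyset}=c_S+\frac{\alpha_{S\cap b}\,\alpha_{S\setminus b}}{\alpha_\emptyset^2}.$$

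The test fails iff $c_S\ne0$, and the claim is again preserved.

The lower bound is the usual codimension argument. Fully separable states form an irreducible set $X$ of dimension $n+1$, and those in a dense open subset of $X$ follow the same path of tests. All inputs which follow this path belong to $X$. They form a nonempty open subset of the zero set of the equalities found true along the path. There must thus be at least $N-n-1$ of these equalities. □

## 5. CONCLUSION

Separability across an unknown cut is characterized by $N-n-1$ equalities, valid for all states, and by no fewer. For every other class in Definition 1, the least number of equalities is now known within one. Three questions remain.

(i) For $w<n-1$, the gap of one in Theorem 1 is closed here only for three qubits. In particular, this paper does not decide whether full separability of four qubits needs 13 or 14 equalities.

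(ii) The polynomials of Theorems 1 and 2 come from an inductive construction. Closed formulas, or good bounds on their degrees, would be needed to relate them to entanglement measures.

(iii) Families of cuts which do not satisfy Definition 1, such as the cuts of a chain of qubits into two intervals, are not covered by the lower bound.

## REFERENCES

[1] P. Jorrand and M. Mhalla, Separability of pure *n*-qubit states: two characterizations, arXiv:quant-ph/0209125.

[2] A. Deville and Y. Deville, *N*-qubit system in a pure state: a necessary and sufficient condition for unentanglement, arXiv:1902.10417.

[3] W. Bruns and R. Schwänzl, The number of equations defining a determinantal variety, *Bull. London Math. Soc.* 22 (1990), 439-445.

[4] M. Varbaro, On the arithmetical rank of certain Segre embeddings, arXiv:1007.5440.

[5] J. Jeffries, V. Pandey, A. K. Singh and U. Walther, The arithmetic rank of determinantal nullcones, arXiv:2509.20470.

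[6] M. Batavia, A. Maithani and K. Mohana Sundaram, The arithmetic rank of nullcones of classical invariant rings, arXiv:2608.29445.

[7] H. Derksen, N. Johnston and B. Lovitz, X-arability of mixed quantum states, arXiv:2409.18948.

[8] D. Eisenbud and E. G. Evans, Every algebraic set in *n*-space is the intersection of *n* hypersurfaces, *Invent. Math.* 19 (1973), 107-112.

[9] T. Schmitt and W. Vogel, Note on set-theoretic intersections of subvarieties of projective space, *Math. Ann.* 245 (1979), 247-253.

[10] W. Chen, Stability in the cohomology of the space of complex irreducible polynomials in several variables, arXiv:1902.01882.

[11] A. Katsabekis and A. Thoma, Matchings in simplicial complexes, circuits and toric varieties, *J. Combin. Theory Ser. A* 114 (2007), 300-310.

[12] A. Borel, *Linear Algebraic Groups*, 2nd ed., Springer, 1991, §10.

[13] A. Andreotti and T. Frankel, The Lefschetz theorem on hyperplane sections, *Ann. of Math.* 69 (1959), 713-717.

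[14] A. S. M. Hassan and P. Joag, On the degree conjecture for separability of multipartite quantum states, arXiv:quant-ph/0701040.

[15] A. Mandilara, V. M. Akulin, A. V. Smilga and L. Viola, Description of quantum entanglement with nilpotent polynomials, arXiv:quant-ph/0508234.
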